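\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rb}{\twoheadrightarrow_\beta}
\newcommand{\re}{\twoheadrightarrow_\eta}
\newcommand{\rbe}{\twoheadrightarrow_{\beta\eta}}
\newcommand{\sy}[1]{\mathtt{#1}}
\newcommand{\id}{\mathit{id}}
\newcommand{\fst}{\mathit{fst}}
\newcommand{\snd}{\mathit{snd}}
\newcommand{\dup}{\mathit{dup}}
\newcommand{\pay}{\mathit{pay}}
\newcommand{\seal}{\mathit{seal}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}

\title{Primitive recursion in System F}
\author{Claude}
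\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The usual encodings of data in System F support iteration, but their predecessors and recursors compute correctly only on closed values. Sp{\l}awski and Urzyczyn conjectured in 1999 that recursors cannot be defined in System F by $\beta$-reduction, whatever encoding is chosen.

In this paper, we prove that conjecture: no type has a successor, a zero test and a predecessor with $\sy{pred}(\sy{s}(x)) =_\beta x$. We then show that $\eta$ reverses the answer. Every strictly positive algebraic data type, including the natural numbers and the Brouwer ordinals, has an encoding in pure System F whose recursor satisfies its rules by $\beta\eta$-reduction on open terms. As a consequence, G\"odel's System T has a compositional translation into System F which simulates every step by $\beta$-steps, provided that variables may be $\eta$-expanded. Both arguments rest on marking and tagging occurrences so that they can be treated separately.
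\end{abstract}

\section{Introduction}

System F \cite{GLT} is the core calculus of polymorphic programming, and one of its attractions is that data types need not be built in. Every free algebra can be encoded as the type of its iterators \cite{BB}. \emph{Primitive recursion}, where the step function also receives the predecessor, is less well served. G\"odel's System T has the rule
\[
\sy{rec}(\sy{s}(x);u,v)\ \to\ v\ x\ \sy{rec}(x;u,v).
\]
The recursor on Church numerals satisfies this equation when $x$ is a numeral, which it takes apart and rebuilds. It fails when $x$ is a variable, and so does $\sy{pred}(\sy{s}(x)) = x$. Girard records this as a defect of System F \cite[Sec.~11.5.1]{GLT}.

The known remedies extend the type system. Whether a better encoding exists in System F itself is a different question, since it ranges over all types and all terms. Sp{\l}awski and Urzyczyn \cite{SU} conjectured that calculi with recursors cannot be defined in System F by $\beta$-reduction. They proved this for a related calculus with operators $\sy{Fold}$ and $\sy{Unfold}$, but that calculus is equivalent to the recursor calculi only modulo $\beta\eta$. To our knowledge the conjecture has remained open, and so has the existence of an encoding of the natural numbers with a recursor modulo $\beta\eta$.

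In this paper, we answer both questions.
\begin{itemize}
\item Modulo $\beta$, the conjecture holds, already for case analysis on natural numbers (Cor.~\ref{cor:nat} and~\ref{cor:su}).
\item Modulo $\beta\eta$, recursors exist for all strictly positive algebraic data types (Thm.~\ref{thm:rec}). For the natural numbers, it suffices to give the Church numerals one more argument:
\[
\forall\gamma.\ \bigl((\forall\delta.\,(\delta\to\gamma)\to(\gamma\to\delta)\to\gamma)\to\gamma\bigr)\ \to\ \gamma\ \to\ (\gamma\to\gamma)\ \to\ \gamma .
\]
\item If a translation may $\eta$-expand variables, then $\beta$ alone simulates System T (Thm.~\ref{thm:T}).
\end{itemize}
We do not settle the $\beta\eta$ question for types that are positive but not strictly positive; see Sec.~\ref{sec:concl}.

The method has a parallel in the higher-order dependency pair framework of Fuhs and Kop \cite{FK}. As in first-order dependency pairs \cite{AG}, a symbol $\sy{f}$ there has a \emph{marked} copy $\sy{f}^\sharp$ for use at the head of a term, so that the head can be interpreted independently of the arguments. The framework makes this work in the presence of binders, using meta-variables with arguments, and it employs \emph{tags} to tell apart occurrences of one symbol. Our destructors interpret each operation twice: the marked meaning removes the head constructor, and the unmarked meaning leaves everything below it unchanged. For the negative result we tag the connectives of types, recording whether they come from the constructor or from the destructor. These devices resemble those of \cite{FK}, but we use none of its theorems.

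\paragraph{Related Work.}
The closest work is \cite{SU}. Its main tool is that a type with a $\beta$-left-invertible embedding into another type has at most the depth of the latter. This says nothing about the successor, which embeds a type into itself. Our Thm.~\ref{thm:height} gives a \emph{strict} inequality, for a depth that counts quantifiers, unless the embedding is the identity. The idea of recording which party a type comes from also underlies syntactic proofs of type abstraction \cite{GMZ}.

Parigot \cite{Par90} proved that Church numerals have no constant-time predecessor. Encodings with direct access to the predecessor have been typed using positive recursive types \cite{Par92,Geu,SF}, or using the dependent intersections and other features of Cedille \cite{FBS}. Our encoding needs no extension of System F. It does use two standard ingredients: pairs, as in Kleene's predecessor, and the action of a type of mixed variance on a pair of maps. The new ingredient is an operation through which the destructor hands a \emph{type} to the constructor, and which can itself be passed on without loss.

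\smallskip
Sec.~\ref{sec:prelim} fixes notation. Sec.~\ref{sec:beta} proves the conjecture, Sec.~\ref{sec:eta} constructs the recursors, and Sec.~\ref{sec:T} treats System T. Sec.~\ref{sec:concl} lists what remains open. Proofs that are only sketched in the text are given in full in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{System F and maps}

We use Church-style System F, with types $\sigma ::= \alpha \mid \sigma\to\sigma \mid \forall\alpha.\sigma$ and terms $x$, $\lambda x{:}\sigma.M$, $M\,N$, $\Lambda\alpha.M$ and $M\,\sigma$. Both $\beta$ and $\eta$ include their variants for type abstraction. We write $\rb$, $\re$ and $\rbe$ for reduction in zero or more steps, at any position. We use the fact that $\beta$-reduction is confluent and strongly normalising \cite{GLT}. Type annotations are often omitted, and bound variables are chosen fresh.

\begin{definition}[Map]
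A \emph{map} $f : X\leadsto Y$ is a term of type $Y$ with a distinguished variable of type $X$. We write $f[M]$ for the result of substituting $M$ for this variable. The identity and composition are given by $\id[M]=M$ and $(f\circ g)[M]=f[g[M]]$. A variable $i:X\to Y$ is also read as the map $i[M]=i\,M$. We write $\lambda f$ for the term $\lambda x.f[x]$, and $f\rb g$ if $f[x]\rb g[x]$ for a fresh $x$.
\end{definition}

Maps behave like the meta-variable applications of \cite{FK}: forming $f[M]$ creates no redex of its own. Likewise, a notation such as $\sy{rec}(M;\vec F)$ stands for a substitution instance of a fixed term $\sy{rec}(y;\vec f)$.

\subsection{Data types and recursors}

\begin{definition}[Declaration]
Fix a type variable $\alpha$. A type is \emph{strictly positive} if it is generated by $\tau ::= \alpha \mid A\to\tau \mid \forall\xi.\tau$, where $\alpha$ is not free in $A$ and $\xi\neq\alpha$. Such a type determines a list $\Delta$ of term and type variables, one for each arrow and quantifier on the way to $\alpha$. We write $\lambda\Delta.M$ for abstraction over this list and $M\,\Delta$ for application to it.

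A \emph{declaration} is a list of constructors $\sy{c}_1,\dots,\sy{c}_n$. Each $\sy{c}_k$ has argument types $\tau_{k,1},\dots,\tau_{k,m_k}$. Each of these is either a \emph{parameter}, in which $\alpha$ is not free, or \emph{recursive}, that is, strictly positive with list $\Delta_{k,l}$.
\end{definition}

We write $\tau[X]$ for $\tau[\alpha:=X]$. An argument type $\tau$ acts on a map $f:X\leadsto Y$ and a term $M:\tau[X]$ by
\[
\tau(f)(M) := M\ \text{ for a parameter},\qquad \tau(f)(M) := \lambda\Delta.f[M\,\Delta]\ \text{ otherwise}.
\]
Contracting the redexes $(\lambda\Delta.N)\,\Delta$ gives
\begin{equation}\label{eq:tau}
\tau(f)(\tau(g)(M))\ \rb\ \tau(f\circ g)(M).
\end{equation}

\begin{definition}[Implementation]\label{def:impl}
Let $\Rightarrow$ be $=_\beta$ or $\rbe$. An \emph{implementation} of a declaration for $\Rightarrow$ consists of a type $D$, terms $\sy{c}_k(\vec x):D$ with $x_l:\tau_{k,l}[D]$, and for every type $\rho$ a term $\sy{rec}(y;f_1,\dots,f_n):\rho$ with $y:D$. These terms have no other free term variables, and for all $k$
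\[
\sy{rec}(\sy{c}_k(\vec x);\vec f)\ \Rightarrow\ f_k\ x_1\cdots x_{m_k}\ \bigl(\lambda\Delta_{k,l}.\,\sy{rec}(x_l\,\Delta_{k,l};\vec f)\bigr)_{l\text{ recursive}} .
\]
The type of $f_k$ is the one that gives the right-hand side type $\rho$.
\end{definition}

\begin{example}\label{ex:decl}
The natural numbers have a constant $\sy 0$ and a constructor $\sy s$ with argument type $\alpha$. For them, Def.~\ref{def:impl} gives the rules of System T. The Brouwer ordinals also have $\sy{lim}$, with argument type $N\to\alpha$ for a type $N$ of numbers. Its rule is
\[
\sy{rec}(\sy{lim}(h);u,v,w)\ \Rightarrow\ w\ h\ (\lambda m.\,\sy{rec}(h\,m;u,v,w)),
\]
which is the ordinal recursion used as a running example in \cite{FK}.
\end{example}

\section{Tagged types: no recursors modulo $\beta$}\label{sec:beta}

Suppose a variable passes through an encoder and a decoder, and comes out without having been expanded. Then the two must agree on its type. We show that they can agree only on as much as the type between them spells out.

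\subsection{Typing with tags}

\begin{definition}[Height, tagged types]
Let $\hgt(\alpha)=0$, $\hgt(\sigma\to\tau)=1+\max(\hgt(\sigma),\hgt(\tau))$ and $\hgt(\forall\alpha.\sigma)=1+\hgt(\sigma)$. \emph{Tagged types} are given by $A ::= \alpha\mid A\to_c A\mid\forall_c\alpha.A$ with $c\in\{+,-\}$. We write $|A|$ for $A$ without its tags, and $\sigma^c$ for $\sigma$ with every connective tagged $c$.

For $d\in\mathbb N$, let $A\approx_d B$ if $|A|=|B|$ and the tags of $A$ and $B$ agree at every position of depth at least $d$. The root has depth $0$.
\end{definition}

Clearly $\approx_d$ is an equivalence relation, and
\begin{equation}\label{eq:ht}
\sigma^+\approx_d\sigma^-\quad\text{if and only if}\quad\hgt(\sigma)\le d.
\end{equation}

\begin{definition}[Tagged typing]
The judgement $\Gamma\vdash_d M:A$ assigns tagged types to ordinary, untagged terms. Its rules are the following, with $c$ arbitrary.
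\begin{center}
\begin{tabular}{lll}
(\textsf{V}) & $\Gamma\vdash_d x:A$ & if $x:A\in\Gamma$\\
($\lambda$) & $\Gamma\vdash_d \lambda x{:}|A|.M:A\to_c B$ & if $\Gamma,x:A\vdash_d M:B$\\
(\textsf{@}) & $\Gamma\vdash_d M\,N:B$ & if $\Gamma\vdash_d M:A\to_c B$ and $\Gamma\vdash_d N:A$\\
($\Lambda$) & $\Gamma\vdash_d \Lambda\alpha.M:\forall_c\alpha.B$ & if $\Gamma\vdash_d M:B$ and $\alpha$ is not free in $\Gamma$\\
(\textsf{I}) & $\Gamma\vdash_d M\,|S|:B[\alpha:=S]$ & if $\Gamma\vdash_d M:\forall_c\alpha.B$\\
(\textsf{C}) & $\Gamma\vdash_d M:B$ & if $\Gamma\vdash_d M:A$ and $A\approx_d B$
\end{tabular}
\end{center}
\end{definition}

Every System F derivation becomes a tagged derivation when all its connectives receive the same tag.

\begin{lemma}\label{lem:sr}
For every $d$:
\begin{enumerate}
\item if $\Gamma,x:A\vdash_d M:B$ and $\Gamma\vdash_d N:A$, then $\Gamma\vdash_d M[x:=N]:B$;
\item if $\Gamma\vdash_d M:A$ and $M\rb M'$, then $\Gamma\vdash_d M':A$.
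\end{enumerate}
\end{lemma}

\begin{proof}[Proof sketch]
The relation $\approx_d$ is not a congruence, but subject reduction does not need one. It needs only that $\approx_d$ passes to the components of a type and is stable under substitution. See Appendix~\ref{app:sr}.
\end{proof}

\subsection{Left-invertible terms}

\begin{theorem}\label{thm:height}
Let $x:\sigma\vdash E:\tau$ and $y:\tau\vdash P:\sigma$ in System F, with $P[y:=E]=_\beta x$. Then $E=_\beta x$ or $\hgt(\sigma)<\hgt(\tau)$.
\end{theorem}

\begin{proof}
We may assume that $E$ and $P$ are $\beta$-normal. If $E$ is not an abstraction, then $P[y:=E]$ is normal too, so it is the term $x$. This forces $P=y$ and $E=x$.

Otherwise $\hgt(\tau)\geq1$, and we let $d:=\hgt(\tau)-1$. We claim that $x:\sigma^+\vdash_d E:\tau^-$. There are two cases.
\begin{itemize}
\item $E=\lambda z{:}\tau_1.E'$ and $\tau=\tau_1\to\tau_2$. Uniform tagging gives $x:\sigma^+,z:\tau_1^+\vdash_d E':\tau_2^+$. By \eqref{eq:ht}, $\tau_i^+\approx_d\tau_i^-$ for $i=1,2$. A fresh variable $z':\tau_1^-$ therefore also has type $\tau_1^+$. By Lemma~\ref{lem:sr}(1) and (\textsf{C}), we get $x:\sigma^+,z':\tau_1^-\vdash_d E'[z:=z']:\tau_2^-$. Now apply ($\lambda$) with tag $-$.
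\item $E=\Lambda\alpha.E'$ and $\tau=\forall\alpha.\tau_1$. Uniform tagging gives $x:\sigma^+\vdash_d E':\tau_1^+$, and $\tau_1^+\approx_d\tau_1^-$ by \eqref{eq:ht}. Apply (\textsf{C}), and then ($\Lambda$) with tag $-$.
\end{itemize}
Uniform tagging also gives $y:\tau^-\vdash_d P:\sigma^-$. Hence $x:\sigma^+\vdash_d P[y:=E]:\sigma^-$ by Lemma~\ref{lem:sr}(1). By confluence $P[y:=E]\rb x$, so $x:\sigma^+\vdash_d x:\sigma^-$ by Lemma~\ref{lem:sr}(2). Only (\textsf{V}) and (\textsf{C}) can derive this judgement. Thus $\sigma^+\approx_d\sigma^-$, and $\hgt(\sigma)\le d$ by \eqref{eq:ht}.
\end{proof}

\begin{corollary}\label{cor:nat}
System F has no type $D$ with terms $\sy 0:D$, $\sy s(x):D$ and, for every $\rho$, a term $\sy{case}(y;u,v):\rho$, all without further free term variables, such that
\[
\sy{case}(\sy 0;u,v)=_\beta u\qquad\text{and}\qquad\sy{case}(\sy s(x);u,v)=_\beta v\,x .
\]
In particular, the natural numbers have no implementation for $=_\beta$.
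\end{corollary}

\begin{proof}
Take $\sigma=\tau=D$, $E=\sy s(x)$ and $P=\sy{case}(y;\sy 0,\lambda x.x)$ in Thm.~\ref{thm:height}. Then $\sy s(x)=_\beta x$, so $\sy s(\sy 0)=_\beta\sy 0$. It follows that $u=_\beta v\,\sy 0$ for variables $u$ and $v$, which contradicts confluence. Finally, a recursor would give $\sy{case}(y;u,v):=\sy{rec}(y;u,\lambda x\,r.\,v\,x)$.
\end{proof}

The conjecture of \cite{SU} is phrased in terms of positive fixpoint types $\mu\alpha.\sigma$ with a constructor $\sy{In}$ and a recursor $\sy R$. To \emph{define} such a calculus in System F is to give types and terms that satisfy its reduction rules. It suffices to consider $\sigma:=\forall\xi.\,\xi\to(\alpha\to\xi)\to\xi$. Write $\mu$ for the fixpoint, and $\langle\cdot,\cdot\rangle$ and $\pi_1$ for Church pairs and their first projection. The rule, in conventional style and in the style of Mendler \cite{Men}, is respectively
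\begin{align}
\sy R(f,\sy{In}(t))&\ \to\ f\,\bigl(\Lambda\xi.\lambda z\,s.\ t\,\xi\,z\,(\lambda y.\,s\,\langle y,\sy R(f,y)\rangle)\bigr),\label{eq:conv}\\
\sy R(f,\sy{In}(t))&\ \to\ f\ \mu\ (\lambda y.y)\ (\lambda y.\sy R(f,y))\ t .\label{eq:mend}
\end{align}

\begin{corollary}[The conjecture of Sp{\l}awski and Urzyczyn]\label{cor:su}
Positive fixpoint types with a recursor, in either style, cannot be defined in System F by $\beta$-reduction, or even by $\beta$-conversion.
\end{corollary}

\begin{proof}
Given such a definition, let $\sy 0:=\sy{In}(\Lambda\xi.\lambda z\,s.z)$ and $\sy s(x):=\sy{In}(\Lambda\xi.\lambda z\,s.\,s\,x)$. Let $\sy{case}(y;u,v):=\sy R(F,y)$, where
\[
F:=\lambda t.\,t\,\rho\,u\,(\lambda p.\,v\,(\pi_1\,p))\ \text{ for \eqref{eq:conv}},\qquad
F:=\Lambda\alpha.\lambda e\,r\,t.\ t\,\rho\,u\,(\lambda a.\,v\,(e\,a))\ \text{ for \eqref{eq:mend}}.
\]
The two equations of Cor.~\ref{cor:nat} then hold, which is impossible.
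\end{proof}

\section{Marked operations: recursors modulo $\beta\eta$}\label{sec:eta}

Fix a declaration. A Church-encoded value is \emph{run} by applying it to a type $\gamma$ and to operations on $\gamma$. To treat the head constructor specially, a destructor runs its input at a richer type, such as pairs of elements of $\gamma$. But then the stored argument $x$ is also run at the richer type, and no $\beta\eta$-step turns this into a run of $x$ at $\gamma$.

We therefore let the constructor \emph{ask} at which type its argument should be run. The answer is a type $\delta$ with maps to and from the current type, and the constructor transports all operations along these maps. This includes the operation used for asking, which is why no recursive type is needed.

\subsection{The encoding}

\begin{definition}[Operations]
For a type $X$, let
\[
C_k[X]:=\tau_{k,1}[X]\to\dots\to\tau_{k,m_k}[X]\to X,\qquad
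O[X]:=\bigl(\forall\delta.\,(\delta\to X)\to(X\to\delta)\to X\bigr)\to X.
\]
An \emph{operation on $X$} is a term of one of these types, together with its role: $O$, or $C_k$ for a given $k$. The encoding of the declaration is
\[
D:=\forall\gamma.\ O[\gamma]\to C_1[\gamma]\to\dots\to C_n[\gamma]\to\gamma .
\]
\end{definition}

\begin{definition}[Transport]\label{def:transport}
Let $f:X\leadsto Y$ and $g:Y\leadsto X$. For $a:C_k[Y]$ and $o:O[Y]$, we define $a^{f,g}:C_k[X]$ and $o^{f,g}:O[X]$ by
\begin{align*}
a^{f,g}&:=\lambda\vec x.\ g\bigl[\,a\ \tau_{k,1}(f)(x_1)\cdots\tau_{k,m_k}(f)(x_{m_k})\,\bigr],\\
o^{f,g}&:=\lambda p.\ g\bigl[\,o\ \bigl(\Lambda\varepsilon.\lambda u{:}\varepsilon\to Y.\lambda v{:}Y\to\varepsilon.\ f[\,p\ \varepsilon\ (\lambda e.\,g[u\,e])\ (\lambda d.\,v\,f[d])\,]\bigr)\bigr].
\end{align*}
For an operation $h$, let $h^\eta:=h^{\id,\id}$. For $M:D$, let $M^\eta:=\Lambda\gamma.\lambda o\,\vec a.\ M\,\gamma\,o^\eta\,\vec a^{\,\eta}$.
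\end{definition}

Transport commutes with substitution and is compatible with reduction in $h$, $f$ and $g$.

\begin{lemma}\label{lem:comp}
For all operations $h$, maps of matching types, and $M:D$:
\begin{enumerate}
\item $(h^{f,g})^{f',g'}\rb h^{f\circ f',\,g'\circ g}$;
\item $h^\eta\re h$ and $M^\eta\re M$;
\item $(h^\eta)^\eta\rb h^\eta$ and $(M^\eta)^\eta\rb M^\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof sketch]
Part (1) follows by contracting the redexes that the outer transport creates. Part (2) holds by inspection, and (3) follows from (1). See Appendix~\ref{app:transport}.
\end{proof}

\begin{definition}[Constructors]
Given operations $o,\vec a$ on a type $Y$, define for $M:D$
\[
\pay_{o,\vec a}[M]:=\Lambda\delta.\lambda i{:}\delta\to Y.\lambda j{:}Y\to\delta.\ i\,(M\ \delta\ o^{i,j}\ \vec a^{\,i,j}),\qquad
\seal_{o,\vec a}[M]:=o\ \pay_{o,\vec a}[M].
\]
So $\seal_{o,\vec a}:D\leadsto Y$. The constructors are
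\[
\sy c_k(\vec x):=\Lambda\gamma.\lambda o\,\vec a.\ a_k\ \tau_{k,1}(\seal_{o,\vec a})(x_1)\cdots\tau_{k,m_k}(\seal_{o,\vec a})(x_{m_k}).
\]
\end{definition}

For $f:X\leadsto Y$ and $g:Y\leadsto X$, contracting the three outer redexes and then every application of $\lambda f$ or $\lambda g$ gives
\begin{equation}\label{eq:open}
\pay_{o,\vec a}[M]\ X\ (\lambda f)\ (\lambda g)\ \rb\ f\bigl[M\ X\ o^{f,g}\ \vec a^{\,f,g}\bigr].
\end{equation}

\begin{example}
For the natural numbers, $D$ is the type displayed in the introduction, and
\[
\sy 0=\Lambda\gamma.\lambda o\,z\,s.\,z,\qquad
\sy s(x)=\Lambda\gamma.\lambda o\,z\,s.\ s\,\Bigl(o\,\bigl(\Lambda\delta.\lambda i\,j.\ i\,(x\ \delta\ o^{i,j}\ (j\,z)\ (\lambda d.\,j\,(s\,(i\,d))))\bigr)\Bigr).
\]
\end{example}

\subsection{Iteration}

The iterator always answers with the current type.

\begin{definition}[Iterator]
For $M:D$ and $B_k:C_k[\rho]$, let
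\[
o_\rho:=\lambda p.\,p\,\rho\,(\lambda\id)\,(\lambda\id),\qquad \sy{it}(M;\vec B):=M\ \rho\ o_\rho\ \vec B^{\,\eta}.
\]
\end{definition}

\begin{lemma}\label{lem:it}
Let $t$ be the map $t[M]=\sy{it}(M;\vec B)$. Then
\[
\sy{it}(\sy c_k(\vec M);\vec B)\ \rb\ B_k\ \tau_{k,1}(t)(M_1)\cdots\tau_{k,m_k}(t)(M_{m_k}).
\]
\end{lemma}

\begin{proof}
First, $o_\rho^\eta\rb\lambda p.\,p\,\rho\,(\lambda e.(\lambda\id)\,e)\,(\lambda d.(\lambda\id)\,d)\rb o_\rho$. By \eqref{eq:open} and Lemma~\ref{lem:comp}(3), therefore,
\[
\seal_{o_\rho,\vec B^\eta}[M]\ \rb\ M\ \rho\ o_\rho^\eta\ (\vec B^{\,\eta})^\eta\ \rb\ t[M].
\]
So the left-hand side reduces to $B_k^\eta\ \tau_{k,1}(t)(M_1)\cdots\tau_{k,m_k}(t)(M_{m_k})$. Unfold $B_k^\eta$ and use \eqref{eq:tau} with $f=\id$.
\end{proof}

\subsection{Selecting a recursive argument}

Let $\gamma^2:=(\gamma\to\gamma\to\gamma)\to\gamma$, with pairs $(M,N):=\lambda m.\,m\,M\,N$ and maps
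\[
\fst[M]:=M\,(\lambda r\,s.r),\qquad\snd[M]:=M\,(\lambda r\,s.s),\qquad\dup[M]:=(M,M).
\]
Then $\fst[(M,N)]\rb M$ and $\snd[(M,N)]\rb N$, so $\snd\circ\dup\rb\id$. The first component of a pair is the meaning of a term at the head, and the second is its meaning anywhere else.

\begin{definition}[Marked operations, selectors]\label{def:sel}
Fix a recursive argument $l$ of $\sy c_k$, and write $\Delta$ for $\Delta_{k,l}$. For an operation $h$ on $\gamma$, let $\hat h:=h^{\snd,\dup}$; this is an operation on $\gamma^2$. In the scope of $\Delta,\gamma,o,\vec a$, define operations on $\gamma^2$ by
\begin{align*}
o^\sharp&:=\lambda p.\ \bigl(\ \snd[\,p\ \gamma\ (\lambda\dup)\ (\lambda\snd)\,],\ \ \snd[\hat o\ p]\ \bigr),\\
a_k^\sharp&:=\lambda\vec x.\ \bigl(\ \fst[x_l\,\Delta],\ \ \snd[\hat a_k\ \vec x]\ \bigr),\\
a_{k'}^\sharp&:=\hat a_{k'}\qquad\text{for }k'\neq k.
\end{align*}
For $M:D$, the \emph{selector} is
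\[
\sy{sel}_{k,l}(M):=\lambda\Delta.\,\Lambda\gamma.\lambda o\,\vec a.\ \fst\bigl[M\ \gamma^2\ o^\sharp\ \vec a^{\,\sharp}\bigr]\ :\ \tau_{k,l}[D].
\]
\end{definition}

At the head, $a_k^\sharp$ descends into the chosen argument and $o^\sharp$ answers with the original type $\gamma$. The next lemma says that the marks cannot be seen from inside that argument.

\begin{lemma}[Unmarking]\label{lem:unmark}
$(h^\sharp)^{\dup,\snd}\rb h^\eta$ for every $h\in\{o,a_1,\dots,a_n\}$.
\end{lemma}

\begin{proof}
By Def.~\ref{def:transport}, $(h^\sharp)^{\dup,\snd}$ has the form $\lambda\vec x.\,\snd[h^\sharp\,\vec N]$, and $\hat h^{\dup,\snd}$ is $\lambda\vec x.\,\snd[\hat h\,\vec N]$ with the same $\vec N$. By Def.~\ref{def:sel}, $\snd[h^\sharp\,\vec N]\rb\snd[\hat h\,\vec N]$. With Lemma~\ref{lem:comp}(1) we obtain
\[
(h^\sharp)^{\dup,\snd}\ \rb\ (h^{\snd,\dup})^{\dup,\snd}\ \rb\ h^{\snd\circ\dup,\ \snd\circ\dup}\ \rb\ h^{\id,\id}.\qedhere
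\]
\end{proof}

\begin{theorem}[Selectors]\label{thm:sel}
$\sy{sel}_{k,l}(\sy c_k(\vec M))\ \rb\ \lambda\Delta.(M_l\,\Delta)^\eta\ \re\ M_l$.
\end{theorem}

\begin{proof}
Write $\seal$ and $\pay$ for $\seal_{o^\sharp,\vec a^\sharp}$ and $\pay_{o^\sharp,\vec a^\sharp}$. Under the binders $\lambda\Delta.\Lambda\gamma.\lambda o\,\vec a$ we have
\begin{align*}
\fst\bigl[\sy c_k(\vec M)\ \gamma^2\ o^\sharp\ \vec a^{\,\sharp}\bigr]
&\rb\ \fst\bigl[a_k^\sharp\ \tau_{k,1}(\seal)(M_1)\cdots\tau_{k,m_k}(\seal)(M_{m_k})\bigr]\\
&\rb\ \fst\bigl[\tau_{k,l}(\seal)(M_l)\ \Delta\bigr]&&\text{(definition of $a_k^\sharp$)}\\
&\rb\ \fst\bigl[o^\sharp\ \pay[M_l\,\Delta]\bigr]\\
&\rb\ \snd\bigl[\pay[M_l\,\Delta]\ \gamma\ (\lambda\dup)\ (\lambda\snd)\bigr]&&\text{(definition of $o^\sharp$)}\\
&\rb\ \snd\bigl[\dup[M_l\,\Delta\ \gamma\ (o^\sharp)^{\dup,\snd}\ (\vec a^{\,\sharp})^{\dup,\snd}]\bigr]&&\text{(by \eqref{eq:open})}\\
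&\rb\ M_l\,\Delta\ \gamma\ o^\eta\ \vec a^{\,\eta}&&\text{(Lemma~\ref{lem:unmark}).}
\end{align*}
Restoring the binders gives $\lambda\Delta.(M_l\,\Delta)^\eta$. The $\eta$-reduction follows from Lemma~\ref{lem:comp}(2).
\end{proof}

\begin{example}
For the natural numbers, the only selector is a predecessor with $\sy{pred}(\sy s(x))\rb x^\eta\re x$. By Cor.~\ref{cor:nat}, no encoding can do without the $\eta$-steps.
\end{example}

\subsection{Recursion}

The recursor iterates at type $D\to\rho$. It carries a second copy of its input down the iteration, and applies a selector to this copy at each step.

\begin{theorem}[Recursors]\label{thm:rec}
Every declaration has an implementation in System F for $\rbe$.
\end{theorem}

\begin{proof}
Given $\rho$ and $\vec f$, define $B_k:C_k[D\to\rho]$ by
\[
B_k:=\lambda\vec z.\,\lambda w{:}D.\ f_k\ S_1\cdots S_{m_k}\ (H_l)_{l\text{ recursive}} .
\]
For a parameter $l$, let $S_l:=z_l$. For a recursive $l$, writing $\Delta$ for $\Delta_{k,l}$, let
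\[
S_l:=\sy{sel}_{k,l}(w),\qquad H_l:=\lambda\Delta.\ z_l\,\Delta\,(\sy{sel}_{k,l}(w)\,\Delta).
\]
Define $\sy{rec}(y;\vec f):=\sy{it}(y;\vec B)\ y$. By Lemma~\ref{lem:it}, $\sy{rec}(\sy c_k(\vec x);\vec f)$ $\beta$-reduces to the body of $B_k$ with $z_l:=\tau_{k,l}(t)(x_l)$ and $w:=\sy c_k(\vec x)$. Under this substitution, $S_l$ becomes $x_l$ if $l$ is a parameter. If $l$ is recursive, Thm.~\ref{thm:sel} and Lemma~\ref{lem:comp}(2) give
\begin{align*}
S_l&\ \rb\ \lambda\Delta.(x_l\,\Delta)^\eta\ \re\ x_l,\\
H_l&\ \rb\ \lambda\Delta.\ \sy{it}(x_l\,\Delta;\vec B)\ (x_l\,\Delta)^\eta\ \re\ \lambda\Delta.\,\sy{rec}(x_l\,\Delta;\vec f).\qedhere
\end{align*}
\end{proof}

\begin{remark}
Reduction is closed under substitution. So every instance of a recursor rule is simulated in a number of steps that depends only on the declaration. This concerns terms of the form $\sy c_k(\vec M)$, with reduction allowed under binders. We make no claim about the cost on numerals that have first been normalised.
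\end{remark}

\section{Simulating System T by $\beta$ alone}\label{sec:T}

Def.~\ref{def:impl} requires a variable to stand for itself. If variables may be expanded instead, the $\eta$-steps become unnecessary, because expanding twice $\beta$-reduces to expanding once.

System T has the simple types over a base type $\sy{nat}$, and the terms $x$, $\lambda x.t$, $t\,u$, $0$, $S\,t$ and $R(t;u,v)$. Its rules, applicable in any context, are $\beta$ and
\[
R(0;u,v)\to u,\qquad R(S\,t;u,v)\to v\ t\ R(t;u,v).
\]

\begin{definition}[Translation]
Types are translated by replacing $\sy{nat}$ with the encoding $D$ of the natural numbers. Let $W_A[M]:=M^\eta$ if $A=\sy{nat}$, and $W_A[M]:=M$ otherwise. For a term $t$ of type $A$, let $\tr t:=W_A[t^\circ]$, where
\begin{gather*}
x^\circ:=x,\qquad(\lambda x.t)^\circ:=\lambda x.\tr t,\qquad(t\,u)^\circ:=\tr t\,\tr u,\qquad 0^\circ:=\sy 0,\qquad(S\,t)^\circ:=\sy s(\tr t),\\
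R(t;u,v)^\circ:=\sy{rec}\bigl(\tr t;\ \tr u,\ \lambda n\,r.\,\tr v\ n\ W_A[r]\bigr)\quad\text{if $u$ has type $A$.}
\end{gather*}
\end{definition}

\begin{theorem}\label{thm:T}
The translation preserves typing. If $t\to t'$ in System T, then $\tr t$ reduces to $\tr{t'}$ in one or more $\beta$-steps. Distinct numerals have translations that are not $\beta$-convertible.
\end{theorem}

\begin{proof}[Proof sketch]
In the proof of Thm.~\ref{thm:rec}, the $\eta$-steps only replace $M^\eta$ by $M$. When $M$ is a translated term, Lemma~\ref{lem:comp}(3) achieves this by $\beta$-steps. See Appendix~\ref{app:T}.
\end{proof}

\section{Conclusions and Future Work}\label{sec:concl}

Whether System F has primitive recursion depends on $\eta$. Modulo $\beta$, every left-invertible map from a type to itself is the identity, which rules out recursors and proves the conjecture of \cite{SU}. Modulo $\beta\eta$, one additional argument in the Church encoding provides recursors for all strictly positive algebraic data types.

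\paragraph{Future work.}
A selector learns the type $\gamma$ before it runs its input, and builds $\gamma^2$ from it. This fails for an argument type such as $(\alpha\to A)\to A$, where $\gamma$ becomes known only during the run. It also fails for the type $\sigma$ of Cor.~\ref{cor:su} when $\sy{In}$ is applied to a variable instead of an injection. So it remains open whether \emph{all} positive fixpoint types, with $\sy{Unfold}(\sy{Fold}(x))=_{\beta\eta}x$, can be defined in System F. Thm.~\ref{thm:sel} does show that height is no obstacle modulo $\beta\eta$: for the ordinals, $N\to D$ is a retract of $D$.

\appendix

\section{Tagged types: subject reduction}\label{app:sr}

Here we prove Lemma~\ref{lem:sr}, starting from two properties of $\approx_d$.

\begin{lemma}\label{lem:approx}
\leavevmode
\begin{enumerate}
\item If $A\to_c B\approx_d A'\to_{c'}B'$, then $A\approx_d A'$ and $B\approx_d B'$. If $\forall_c\alpha.B\approx_d\forall_{c'}\alpha.B'$, then $B\approx_d B'$.
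\item If $A\approx_d A'$, then $A[\alpha:=S]\approx_d A'[\alpha:=S]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A position of depth at least $d$ in a component has depth at least $d+1$ in the whole type.

(2) Since $|A|=|A'|$, the copies of $S$ are inserted at the same positions on both sides, so their tags agree. Every other connective keeps its position and its tag.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sr}]
Weakening and part (1) follow by induction on the derivation for $M$. Rule (\textsf{C}) causes no difficulty, since it constrains neither the term nor the context. The same induction, using Lemma~\ref{lem:approx}(2) for (\textsf{C}), shows that
\begin{equation}\label{eq:tysub}
\Gamma\vdash_d M:A\quad\text{implies}\quad\Gamma[\alpha:=S]\vdash_d M[\alpha:=|S|]:A[\alpha:=S].
\end{equation}

For part (2) it suffices to treat a single step, by induction on the derivation. If the last rule is (\textsf{C}), or if the step takes place in a proper subterm, we use the induction hypothesis and reapply the rule. Two cases remain. In both, we use that a derivation for an abstraction ends in ($\lambda$) or ($\Lambda$) followed by instances of (\textsf{C}), and that $\approx_d$ is an equivalence relation.
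\begin{itemize}
\item The term is $(\lambda x.M)\,N$, with $\Gamma\vdash_d\lambda x.M:A\to_c B$ and $\Gamma\vdash_d N:A$. Then $\Gamma,x:A'\vdash_d M:B'$ for some $A'\to_{c'}B'\approx_d A\to_c B$. By Lemma~\ref{lem:approx}(1) and (\textsf{C}), $\Gamma\vdash_d N:A'$. Part (1) gives $\Gamma\vdash_d M[x:=N]:B'$. As $B'\approx_d B$, we conclude by (\textsf{C}).
\item The term is $(\Lambda\alpha.M)\,|S|$, with $\Gamma\vdash_d\Lambda\alpha.M:\forall_c\alpha.B$. Then $\Gamma\vdash_d M:B'$, where $\alpha$ is not free in $\Gamma$ and $B'\approx_d B$ by Lemma~\ref{lem:approx}(1). By \eqref{eq:tysub}, $\Gamma\vdash_d M[\alpha:=|S|]:B'[\alpha:=S]$. We conclude by Lemma~\ref{lem:approx}(2) and (\textsf{C}).\qedhere
\end{itemize}
\end{proof}

\section{Transport}\label{app:transport}

\begin{proof}[Proof of Lemma~\ref{lem:comp}]
(1) For an operation $a$ with role $C_k$, contracting the application of $a^{f,g}$ gives
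\[
(a^{f,g})^{f',g'}\ \rb\ \lambda\vec x.\ g'\bigl[g\bigl[a\ \bigl(\tau_{k,l}(f)(\tau_{k,l}(f')(x_l))\bigr)_{1\le l\le m_k}\bigr]\bigr],
\]
and \eqref{eq:tau} completes this case. For an operation $o$ with role $O$, let
\[
Q:=\Lambda\varepsilon.\lambda u\,v.\ f'\bigl[p\ \varepsilon\ (\lambda e.\,g'[u\,e])\ (\lambda d.\,v\,f'[d])\bigr].
\]
Then $(o^{f,g})^{f',g'}=\lambda p.\,g'[o^{f,g}\,Q]$, which reduces to
\[
\lambda p.\ g'\Bigl[g\Bigl[o\ \bigl(\Lambda\varepsilon.\lambda u\,v.\ f[\,Q\ \varepsilon\ (\lambda e.\,g[u\,e])\ (\lambda d.\,v\,f[d])\,]\bigr)\Bigr]\Bigr].
\]
Within this term,
\begin{align*}
Q\ \varepsilon\ (\lambda e.\,g[u\,e])\ (\lambda d.\,v\,f[d])
&\ \rb\ f'\bigl[p\ \varepsilon\ (\lambda e.\,g'[(\lambda e.\,g[u\,e])\,e])\ (\lambda d.\,(\lambda d.\,v\,f[d])\,f'[d])\bigr]\\
&\ \rb\ f'\bigl[p\ \varepsilon\ (\lambda e.\,g'[g[u\,e]])\ (\lambda d.\,v\,f[f'[d]])\bigr].
\end{align*}
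The result is $o^{f\circ f',\,g'\circ g}$.

(2) We have $\tau(\id)(x)\re x$, so $a^\eta\re\lambda\vec x.\,a\,\vec x\re a$. Similarly,
\[
o^\eta=\lambda p.\,o\,\bigl(\Lambda\varepsilon.\lambda u\,v.\,p\,\varepsilon\,(\lambda e.u\,e)\,(\lambda d.v\,d)\bigr)\ \re\ \lambda p.\,o\,p\ \re\ o.
\]
Hence $M^\eta\re\Lambda\gamma.\lambda o\,\vec a.\,M\,\gamma\,o\,\vec a\re M$.

(3) The claim for $h$ is part (1) with all four maps equal to $\id$. It follows that
\[
(M^\eta)^\eta\ \rb\ \Lambda\gamma.\lambda o\,\vec a.\ M\,\gamma\,(o^\eta)^\eta\,(\vec a^{\,\eta})^\eta\ \rb\ M^\eta.\qedhere
\]
\end{proof}

\section{The translation of System T}\label{app:T}

We first show that constructor terms are already expanded.

\begin{lemma}\label{lem:stable}
$\sy c_k(\vec M)^\eta\rb\sy c_k(\vec M)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:comp}(1), $(h^\eta)^{i,j}\rb h^{i,j}$, so $\pay_{o^\eta,\vec a^\eta}\rb\pay_{o,\vec a}$. Using \eqref{eq:open} with the maps $u$ and $v$, we get
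\[
\seal_{o^\eta,\vec a^\eta}[M]\ \rb\ o\,\bigl(\Lambda\varepsilon.\lambda u\,v.\ \pay_{o,\vec a}[M]\ \varepsilon\ (\lambda e.u\,e)\ (\lambda d.v\,d)\bigr)\ \rb\ \seal_{o,\vec a}[M].
\]
So $\sy c_k(\vec M)^\eta$ reduces to $\Lambda\gamma.\lambda o\,\vec a.\ a_k^\eta\ \bigl(\tau_{k,l}(\seal_{o,\vec a})(M_l)\bigr)_{1\le l\le m_k}$. Unfold $a_k^\eta$ and use \eqref{eq:tau} with $f=\id$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:T}]
Typing is preserved by construction. By Lemma~\ref{lem:comp}(3), every term $t$ of type $A$ satisfies
\begin{equation}\label{eq:W}
W_A[\tr t]\rb\tr t .
\end{equation}
Next, $\tr t[x:=\tr u]\rb\tr{t[x:=u]}$, by induction on $t$. The case $t=x$ is \eqref{eq:W}, and all other clauses commute with substitution.

Now consider a step at the root of a term of type $A$.
\begin{itemize}
\item For a $\beta$-step, we have
\[
\tr{(\lambda x.t)\,u}=W_A[(\lambda x.\tr t)\,\tr u]\ \rb\ W_A[\tr{t[x:=u]}]\ \rb\ \tr{t[x:=u]}.
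\]
\item For $R(0;u,v)$, Lemma~\ref{lem:stable} gives $\tr 0\rb\sy 0$. The proof of Thm.~\ref{thm:rec} uses no $\eta$-step for the constructor $\sy 0$. So the translation $\beta$-reduces to $W_A[\tr u]$, and then to $\tr u$ by \eqref{eq:W}.
\item For $R(S\,t;u,v)$, let $M:=\tr t$ and $V:=\lambda n\,r.\,\tr v\ n\ W_A[r]$. Lemma~\ref{lem:stable} gives $\tr{S\,t}\rb\sy s(M)$. The $\beta$-steps in the proof of Thm.~\ref{thm:rec} give
\[
\sy{rec}(\sy s(M);\tr u,V)\ \rb\ V\ M^\eta\ (\sy{it}(M;\vec B)\ M^\eta).
\]
By \eqref{eq:W}, $M^\eta\rb M$. So this term reduces to $V\ M\ R(t;u,v)^\circ$, and then to $\tr v\ \tr t\ \tr{R(t;u,v)}$. Since $v\,t$ has a function type, $\tr{v\,t}=\tr v\,\tr t$. Performing the whole reduction inside $W_A$ thus yields $\tr{v\ t\ R(t;u,v)}$.
\end{itemize}
Each of these reductions has at least one step. In every clause of the translation, the translation of each immediate subterm occurs at least once. So the claim extends to steps in any context.

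Finally, $\tr{S^n\,0}\rb\sy s^n(\sy 0)$ by Lemma~\ref{lem:stable}. By Lemma~\ref{lem:it}, $\sy{it}(\sy s^n(\sy 0);z,s)\rb s^n\,z$ for variables $z$ and $s$. These normal forms differ for different $n$, so by confluence the translated numerals are not convertible.
\end{proof}

\end{document}
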